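# Bounded gaps force pointwise convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Products of finitely many conditional expectations, taken in any order with bounded gaps, converge almost everywhere on $L^p$ for every $p>1$. No unbounded restriction on the gaps suffices, even for indicator functions. Periodic products converge on $L\log L$.

*2020 AMS subject classification:* 47A35, 60F15, 47H09.

Let $E_1,\dots,E_K$ be conditional expectations on a probability space $(\Omega,\mu)$, and let $E_\infty$ be the conditional expectation onto their common fixed functions. An *order* is a sequence $i_n\in\{1,\dots,K\}$. It has *gaps* $g(n)$ if every index occurs among $i_{n+1},\dots,i_{n+g(n)}$ for all $n\ge0$. Put
$$f_0=f,\qquad f_n=E_{i_n}\cdots E_{i_1}f,\qquad f^*=\sup_n|f_n|.$$
The class $L\log^aL$ consists of the functions with $\int|f|\log^a(e+|f|)<\infty$.

**Theorem 0.**

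*(a) If the order has gaps bounded by a constant $g$, then $f_n\to E_\infty f$ a.e. and $f^*\in L^1$ for every $f\in L\log^3L$. Moreover $\|f^*\|_p\le C(p,g)\|f\|_p$ for $p>1$.*

*(b) Let $g(n)\ge3$ and $g(n)\to\infty$. There are three conditional expectations, an order with gaps $g(n)$, and an indicator function $f$ such that $\limsup f_n=1$ and $\liminf f_n\le\frac12$ a.e.*

*(c) If the order is periodic and contains every index, then $f_n\to E_\infty f$ a.e. and $f^*\in L^1$ for every $f\in L\log L$.*

*(d) For $f\in L^2$, we have $f_n\to E_\infty f$ a.e. for almost every order, with respect to the uniform product measure.*

Amemiya and Ando [2] proved weak convergence of arbitrary products of finitely many orthogonal projections. Norm convergence fails, by Paszkiewicz [15], already for three projections [9], and also for conditional expectations [8]. It holds for bounded gaps, by Sakai [17], and for almost every order [12].

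The pointwise problem is older. For $K=2$ it was solved in $L^2$ by Burkholder and Chow [3], in $L^p$ by Stein [18] and in $L\log L$ by Rota [16]. Convergence fails in $L^1$ [14]. Burkholder's conjecture on periodic products with $K\ge3$ was proved by Delyon and Delyon [6] in $L^2$ and by Cohen [4] in $L^p$; see also [5], [11]. Akcoglu and King [1] obtained pointwise divergence with infinitely many conditional expectations.

For $K\ge3$, to our knowledge, neither (a) nor (d) was known even for bounded $f$, and (c) was not known. Part (c) follows from Theorem 11, which removes self-adjointness from Rota's theorem on powers of Markov operators. We do not know whether $L\log L$ suffices in (a).

We write $H$ for the complex space $L^2(\mu)$, $\|\cdot\|$ for its norm, and $|X|_p$ for the Schatten $p$-norm of an operator $X$. Intervals of indices consist of integers. Put
$$S=\frac1K\sum_iE_i,\qquad M=I-S,\qquad D=M^{1/2},\qquad A_N=\frac1N\sum_{k<N}S^k .$$
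By $\mathcal T$ we denote the finite set of products of $g$ factors in which every $E_i$ occurs. Up to item 6, constants depend only on $g$.

Besides standard interpolation theorems, we use two classical results.

* *Ergodic theorems* [10]. For a positive contraction of $L^1$ and $L^\infty$, the Cesàro means of $h\in L^1$ converge a.e. Their maximal function $h^\sharp$ satisfies $\mu(h^\sharp>\lambda)\le\|h\|_1/\lambda$ and $\|h^\sharp\|_1\le C(1+\int|h|\log(e+|h|))$.
* *Macaev's theorem* [7]. Let $\Pi_1\le\dots\le\Pi_n$ be projections in $H$ and let $(e_k)$ be an orthonormal basis of $\mathbb C^n$. For $X:\mathbb C^n\to H$ define $X'e_k=\Pi_kXe_k$. Then $|X'|_p\le C_p|X|_p$ for $1<p<\infty$, where $C_p$ depends only on $p$.

The main step towards (a) is Lemma 3, which says that an orbit is close to a low-dimensional subspace on each dyadic interval of time. The first two lemmas are energy estimates of the kind used in [17].

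**Lemma 1.** *For $T\in\mathcal T$ we have $\|Dx\|^2\le g(\|x\|^2-\|Tx\|^2)$, and $I-T=DV_TD$ for some operator with $\|V_T\|\le C$.*

*Proof.* Let $x_0=x$, $x_k=E_{i_k}x_{k-1}$, $x_g=Tx$, and
$$\Delta=\|x\|^2-\|Tx\|^2=\sum_k\|x_{k-1}-x_k\|^2 .$$
Every $i$ equals some $i_k$, so $\|x-E_ix\|^2\le\|x-x_k\|^2\le g\Delta$. Averaging over $i$ gives the first claim. Next,
$$|\langle x-Tx,y\rangle|=\Big|\sum_k\langle x_{k-1}-x_k,\;y-E_{i_k}y\rangle\Big|\le\sqrt{gK\Delta}\,\|Dy\|.$$
Since $\Delta\le2\operatorname{Re}\langle x-Tx,x\rangle$, this yields $\Delta\le4gK\|Dx\|^2$. Hence $|\langle x-Tx,y\rangle|\le2gK\|Dx\|\|Dy\|$, and the Riesz theorem gives $V_T$. Note that $K\le g$. $\square$

Fix any $T_n\in\mathcal T$ and $u_0\in H$, and put
$$u_{n+1}=T_nu_n,\qquad y_n=Du_n,\qquad w_n=V_{T_n}y_n,\qquad e(J)=\sum_{n\in J}\|y_n\|^2 .$$
Thus $u_n-u_{n+1}=Dw_n$ and $\|w_n\|\le C\|y_n\|$. Let $W_j=[2^j,2^{j+1})$ and, for $j\ge1$, let $e_j=e([2^{j-1},2^{j+2}))$. By Lemma 1,
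$$\sum_je_j\le C\|u_0\|^2. \tag{1}$$
An interval of *level* $l$ in $W_j$ is one of the $2^l$ dyadic subintervals of length $2^{j-l}$.

**Lemma 2.** *There is $\gamma>0$ such that $e(J)\le C2^{-\gamma l}e_j$ for every interval $J$ of level $l$ in $W_j$.*

*Proof.* We use Widman's hole filling [19]. For $J=[m,m+L)$, Lemma 1 gives
$$e(J)\le2g\operatorname{Re}\langle u_m-u_{m+L},u_m\rangle=2g\operatorname{Re}\sum_{n\in J}\langle w_n,y_m\rangle\le C\sqrt{Le(J)}\,\|y_m\|.$$
So $e([m,m+L))\le CL\|y_m\|^2$.

For $t\ge2L$ choose $m\in[t-2L,t-L)$ minimizing $\|y_m\|$. Then
$$e([t-L,t))\le e([m,m+2L))\le Ce([t-2L,t-L)).$$
Therefore $e([t-L,t))\le\frac C{C+1}e([t-2L,t))$. For $l\ge1$, apply this $l-1$ times at the right endpoint $t$ of the given interval. The case $l=0$ is trivial. $\square$

For vectors $x_n$, $n\in J$, let $[x]_J:\mathbb C^J\to H$ be the operator with columns $x_n$.

**Lemma 3.** *There is $p\in(1,2)$ such that, for every $J=[s,t)$,*
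$$|[y]_J|_p+|[w]_J|_p\le C\sqrt{t-s}\,(\|y_s\|+\|y_t\|).$$
*In particular $|[y]_{W_j}|_p+|[w]_{W_j}|_p\le C\sqrt{e_j}$.*

*Proof.* We adapt Meyers' interpolation argument [13] to Schatten classes. For $T\in\mathcal T$ put
$$\alpha_Tx=V_TDx+\tfrac12D(x+Tx),\qquad \beta_Tx=V_TDx-\tfrac12D(x+Tx).$$
As $DTx=Dx-MV_TDx$, we have $\|\alpha_Tx\|\le C\|Dx\|$. On the other hand,
$$\|\alpha_Tx\|^2-\|\beta_Tx\|^2=2(\|x\|^2-\|Tx\|^2)\ge\tfrac2g\|Dx\|^2 .$$
Hence there are operators with
$$\beta_T=R_T\alpha_T,\quad\|R_T\|\le\theta<1,\qquad D=R'_T\alpha_T,\quad\|R'_T\|\le C,$$
where $\theta$ depends only on $g$.

Let $z_n=\frac12(y_n+y_{n+1})$ and $X=[w+z]_J$. Let $P_T$ be the coordinate projection in $\mathbb C^J$ onto $\{n:T_n=T\}$, and put $\mathcal RY=\sum_TR_TYP_T$. Then
$$\mathcal RX=[w-z]_J,\qquad [y]_J=\sum_TR'_TXP_T . \tag{2}$$
Adding the identities $u_n=u_s-D\sum_{s\le m<n}w_m$ and $u_{n+1}=u_t+D\sum_{n<m<t}w_m$, and applying $\frac12D$, gives
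$$z_n+\tfrac12M\sum_{m\in J}\operatorname{sgn}(n-m)\,w_m=\tfrac12(y_s+y_t).$$
In operator form this is $[z]_J+\mathcal S[w]_J=B$. Here $B$ has all columns equal to $\frac12(y_s+y_t)$, and $\mathcal SY=MY\Theta$ with a skew-adjoint matrix $\Theta$. Thus $(I+\mathcal S)X=(I-\mathcal S)\mathcal RX+2B$, that is,
$$X=\mathcal U\mathcal RX+(I+\mathcal U)B,\qquad \mathcal U=(I+\mathcal S)^{-1}(I-\mathcal S). \tag{3}$$

For the norm $|\cdot|_2$, the map $\mathcal U$ is unitary and $\mathcal R$ has norm at most $\theta$.

For the norm $|\cdot|_{4/3}$, the map $\mathcal R$ has norm at most $\operatorname{card}\mathcal T$. To estimate $\mathcal U$, take an orthonormal basis with $\Theta v_k=i\sigma_kv_k$ and $\sigma_1\le\sigma_2\le\dots$. With $\omega(r)=(1-ir)/(1+ir)$ we have
$$(\mathcal UY)v_k=\omega(\sigma_kM)Yv_k=-Yv_k+\int_{\mathbb R}\omega'(r)\,1_{(r,\infty)}(\sigma_kM)\,Yv_k\,dr .$$
Since $M\ge0$, the projections $1_{(r,\infty)}(\sigma_kM)$ increase with $k$. Also $\int|\omega'|=2\pi$. By Macaev's theorem, $\mathcal U$ has norm at most $1+2\pi C_{4/3}$.

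By complex interpolation there is $p<2$, depending only on $g$, for which $\mathcal U\mathcal R$ has norm at most $(1+\theta)/2$. Now (3) gives $|X|_p\le C|B|_p$. As $B$ has rank at most one, $|B|_p=\frac12\sqrt{t-s}\,\|y_s+y_t\|$, and (2) gives the first estimate. For the second, choose $s\in W_{j-1}$ and $t\in W_{j+1}$ minimizing $\|y_s\|$ and $\|y_t\|$. $\square$

For a sequence of functions $a_n$, let $a_J$ be its average over $J$. If $J$ has halves $J^-,J^+$ of length $L$, put $c_J(a)=a_{J^-}-a_{J^+}$. Then
$$c_J(a)=\sum_{m\in J}\tau_J(m)(a_m-a_{m+1})=\sum_{m\in J}h_J(m)a_m,\qquad 0\le\tau_J\le1,\quad|h_J|=1/L. \tag{4}$$
Let $c_{j,l}(a)$ be the pointwise maximum of $|c_J(a)|$ over the intervals of level $l$ in $W_j$. We set it equal to $0$ for $l\ge j$. If $n\in J$ and $J$ has level $k$ in $W_j$, telescoping gives
$$|a_J-a_{W_j}|\le\tfrac12\sum_{l<k}c_{j,l}(a),\qquad|a_n-a_J|\le\tfrac12\sum_{l\ge k}c_{j,l}(a). \tag{5}$$

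**Corollary 4.** *There is $\kappa>0$ such that $\|c_{j,l}(u)\|\le C2^{-\kappa l}\sqrt{e_j}$.*

*Proof.* Let $2L=2^{j-l}$ and $\Pi=1_{[0,1/L]}(M)$. By (4),
$$c_J(u)=\Pi D\sum_m\tau_J(m)w_m+D^{-1}(I-\Pi)\sum_mh_J(m)y_m .$$
The two operators in front of the sums have norms at most $L^{-1/2}$ and $L^{1/2}$. The vectors $\tau_J$ have disjoint supports and $\ell^2$-norms at most $\sqrt{2L}$. The vectors $h_J$ have disjoint supports and $\ell^2$-norms $\sqrt{2/L}$. So, by Lemmas 2 and 3, the operator $Y$ with columns $c_J=c_J(u)$, $J$ of level $l$, satisfies
$$\|c_J\|\le C2^{-\gamma l/2}\sqrt{e_j},\qquad|Y|_p\le C\sqrt{e_j}.$$
Let $P$ be the projection onto the first $r$ left singular vectors $\phi_k$ of $Y$, or onto all of them if there are fewer. Then $|(I-P)Y|_2\le r^{1/2-1/p}|Y|_p$. Pointwise,
$$|c_J|\le\|c_J\|\Big(\sum_k|\phi_k|^2\Big)^{1/2}+\Big(\sum_{J'}|(I-P)c_{J'}|^2\Big)^{1/2}.$$
Hence $\|c_{j,l}(u)\|\le C(r^{1/2}2^{-\gamma l/2}+r^{1/2-1/p})\sqrt{e_j}$. Take $r=\lceil2^{\gamma l/2}\rceil$. $\square$

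**Lemma 5.** *Let $a_{n+1}=T_na_n+d_n$ in $H$, and let $\omega_j(m)$ be the fraction of those $n\in W_j$ for which $n>m$. Then*
$$r_j=a_{W_j}-A_{2^j}\Big(a_0+\sum_m\omega_j(m)d_m\Big)$$
*satisfies $\sum_j\|r_j\|^2\le C\sum_n\|Da_n\|^2$.*

*Proof.* With $N=2^j$ we have
$$r_j=(I-A_N)a_{W_j}-A_ND\sum_{m<2N}\omega_j(m)V_{T_m}Da_m .$$
The spectral theorem gives $\|(I-A_N)x\|\le\sqrt N\|Dx\|$ and $\|A_ND\|\le N^{-1/2}$. Put $b_i^2=\sum_{n\in W_i}\|Da_n\|^2$. By the Cauchy–Schwarz inequality,
$$\|r_j\|\le C2^{-j/2}\|Da_0\|+C\sum_{i\le j}2^{(i-j)/2}b_i .$$
Young's convolution inequality finishes the proof. $\square$

**6. Proof of Theorem 0(a).** For each $0\le r<g$, the sequence $u_n=f_{r+ng}$ has the form considered above. It suffices to treat these $g$ sequences separately.

Let $f\in L^2$. By (1), (5), Corollary 4, and Lemma 5 with $d_n=0$,
$$\sum_{j\ge1}\Big\|\max_{n\in W_j}|u_n-A_{2^j}u_0|\Big\|^2\le C\|u_0\|^2 .$$
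By the ergodic theorem, $A_Nu_0\to E_\infty u_0=E_\infty f$ a.e. Hence $f_n\to E_\infty f$ a.e.

Now let $0\le f\le1$, $\nu=\int f>0$ and $0<\lambda\le1$. We claim that
$$\mu(f^*>\lambda)\le C\,\frac\nu\lambda\,\log^2\frac e\lambda . \tag{6}$$
Put $a_n=\min(u_n,\lambda)$ and $d_n=a_{n+1}-T_na_n\ge0$. The function $G=a_0+\sum d_n$ satisfies $\int G=\lim\int a_n\le\nu$. Since $\|a_{n+1}\|^2-\|T_na_n\|^2\le2\lambda\int d_n$, Lemma 1 gives
$$\sum_n\|Da_n\|^2\le C\lambda\nu . \tag{7}$$
Take the inner product of the two expressions for $c_J(a)$ in (4). Using $a_m-a_{m+1}=DV_{T_m}Da_m-d_m$ and $|c_J(a)|\le\lambda$, we obtain
$$\|c_J(a)\|^2\le C\sum_{m\in J}\|Da_m\|^2+\lambda\sum_{m\in J}\int d_m .$$
Consequently $\sum_j\|c_{j,l}(a)\|^2\le C\lambda\nu$ for every $l$.

Fix $k\ge0$ and $n\in W_j$, $j\ge1$. Let $J\ni n$ be the interval of level $\min(k,j)$. We have $|a_n-a_J|\le\max_{m\in J}|u_n-u_m|$. So (5) and Lemma 5 give
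$$a_n\le\sup_NA_NG+Z,\qquad Z=\sup_{j\ge1}\Big(|r_j|+\sum_{l<k}c_{j,l}(a)+\sum_{l\ge k}c_{j,l}(u)\Big).$$
Bound the supremum of each term by its $\ell^2$-sum over $j$. By (1), (7), Corollary 4 and $\|u_0\|^2\le\nu$,
$$\|Z\|\le C(k+1)\sqrt{\lambda\nu}+C2^{-\kappa k}\sqrt\nu .$$
Choose the least $k$ with $2^{-\kappa k}\le\sqrt\lambda$. If $u_n>\lambda$, then $a_n=\lambda$. Hence
$$\mu\Big(\sup_{n\ge2}u_n>\lambda\Big)\le\frac{2\nu}\lambda+\frac{4\|Z\|^2}{\lambda^2}.$$
Markov's inequality handles $u_0$ and $u_1$, and (6) follows.

By (6), the map $f\mapsto f^*$ is of restricted weak type $(p,p)$ for every $p>1$. Interpolation gives the $L^p$ inequalities.

Integrating (6) gives $\|(1_B)^*\|_1\le C\mu(B)\log^3(e/\mu(B))$. For $f\in L\log^3L$ and $B_k=\{2^k<|f|\le2^{k+1}\}$, the series $\sum_{k\ge0}2^k\mu(B_k)\log^3(e/\mu(B_k))$ converges. To see this, treat separately the terms with $\mu(B_k)<8^{-k}$. Therefore $f^*\in L^1$ and $\|(f1_{\{|f|>2^k\}})^*\|_1\to0$. Convergence a.e. thus passes from bounded functions to $f$. $\square$

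The next construction combines the transfer of heat by successive averaging (compare [1], [8]) with the separation of scales in Lemmas 1 and 2 of [15]. The additional point is that the process can be delayed at will without increasing the gaps. Words are read from left to right.

**Lemma 7.** *For $0<\epsilon<1$ there is $q$ such that, for every $N$, one can find:*

* *a finite probability space, with conditional expectations $E_1,E_2,E_3$ whose common fixed functions are constant;*
* *a set $B$ of measure at most $\epsilon$;*
* *a word $w$ composed of the blocks $(13)^q23$ and $(23)^q13$.*

*They have the following property. For each word $w'$ of length at most $N$, and at all points outside a set of measure at most $\epsilon$, the iterates of $1_B$ along $w'w$ exceed $1-\epsilon$ at some step of $w$.*

*Proof.* Let $Y=\{1,\dots,R\}\times\{1,\dots,m\}$ carry the uniform measure, where $R>2/\epsilon$. Let $B$ be its first row. Perform successive stages $r=1,\dots,R-1$. In stage $r$, for $j=1,\dots,m$, average the value at $(r+1,j)$ in turn with the values at $(r,1),\dots,(r,m)$. Denote all these two-point averagings, in order, by $P_1,\dots,P_\sigma$.

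If stage $r$ starts from the indicator of row $r$, it leaves the value $v(m,j)$ at $(r+1,j)$, where
$$v(i,j)=\tfrac12\big(v(i-1,j)+v(i,j-1)\big),\qquad v(0,j)=0,\quad v(i,0)=1 .$$
So $v(m,j)$ is the probability that a fair coin gives $j$ heads before $m$ tails. By the law of large numbers and conservation of the integral, the result of the stage differs from the indicator of row $r+1$ by $o(1)$ in $L^1$ as $m\to\infty$. These errors add, since averagings are contractions. Thus, for large $m$, the functions $\phi_s=P_s\cdots P_11_B$ satisfy $\max_s\phi_s>1-\epsilon$ outside a set of measure less than $\epsilon$.

Next let $Z=Y\times\{0,\dots,\sigma\}$, where layer $s$ has weight $p_s$ proportional to $\delta^s$. Let $P$ be the conditional expectation onto the $Y$-coordinate. Let $P'_s$ act as $P_s$ on layer $s$ and as the identity elsewhere. Put
$$L_1=I-P,\qquad L_2=\sum_{s=1}^\sigma\delta^{-2s}(I-P'_s).$$
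On functions of the $Y$-coordinate, for $s\ge1$,
$$Pe^{-\delta^{2s}L_2}=I-\sum_{r\ge1}p_r\big(1-e^{-\delta^{2s-2r}}\big)(I-P_r)=I-p_s\big((1-e^{-1})(I-P_s)+O(\delta)\big).$$
The power $\lfloor\Lambda/p_s\rfloor$ of this operator tends to $P_s$ when first $\delta\to0$ and then $\Lambda\to\infty$. Also $e^{-tL_1}\to P$ as $t\to\infty$. Hence, for a suitable $\delta$, there is a finite product of operators $e^{-tL_1}$ and $e^{-tL_2}$ whose partial products, applied to $1_B$, approximate all $\phi_s$ as closely as we wish. This remains true for $e^{-t(L_1+L_2/q)}$ and $e^{-t(L_2+L_1/q)}$ if $q$ is large. Fix such $q$.

Finally take $Z\times\{0,\dots,\sigma+1\}$. Give layer $s$ the weight $\eta\delta^{-2s}$ for $1\le s\le\sigma$, layer $\sigma+1$ the weight $\eta$, and layer $0$ the remaining weight. Let $E_3$ be the conditional expectation onto the $Z$-coordinate. Let $E_1$ act as $P$ on layer $\sigma+1$, and let $E_2$ act as $P'_s$ on layer $s$ for $1\le s\le\sigma$. Both act as the identity on the other layers. A common fixed function depends only on the $Y$-coordinate and is fixed by all $P_s$, so it is constant.

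On functions of the $Z$-coordinate, $E_3E_i=I-\eta L_i$ for $i=1,2$. Thus $\lfloor t/(q\eta)\rfloor$ repetitions of the block $(13)^q23$ converge to $e^{-t(L_1+L_2/q)}$ as $\eta\to0$, and similarly for the other block. This defines $w$. A word of length at most $N$ changes $1_B$ by $O(N\eta)$ in $L^1$. It remains to take $\eta$ small. $\square$

**8. Proof of Theorem 0(b).** Let $q_k$ correspond to $\epsilon_k=2^{-k-1}$, $k\ge1$. We construct the order by induction. At step $k$, append copies of $123$ until $g(n)\ge4q_k+4$ for all $n$ from the current length on. Append one more copy. Then apply Lemma 7, with $N$ equal to the present length, to get $\Omega_k,B_k,w_k$, and append $w_k$. The resulting order has gaps $g(n)$.

On $\Omega=\prod\Omega_k$, let $E_i$ be the conditional expectation with respect to the product of the corresponding $\sigma$-fields. Let $f$ be the indicator of the union of the cylinders over the $B_k$. Then $\int f\le\frac12$, and $f_n$ dominates the iterates of each $1_{B_k}$. By the Borel–Cantelli lemma, $\limsup f_n=1$ a.e.

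The powers of $E_1E_2E_3$ converge to the expectation in each factor, hence also in the product. So $E_\infty f=\int f$. By [2], $f_n$ converges weakly to this constant. Fatou's lemma, applied on an arbitrary measurable set, gives $\liminf f_n\le\frac12$ a.e. $\square$

In Lemmas 9, 10 and Theorem 11, $T$ is any positive linear contraction of both $L^1(\mu)$ and $L^\infty(\mu)$ that satisfies Ritt's condition on $H$:
$$n\|T^n(I-T)\|\le R\qquad(n\ge1). \tag{8}$$
We take $R\ge1$, and constants now depend only on $R$. For each $n$, the expression $\delta_n(h)=(\|h\|^2-\|T^nh\|^2)^{1/2}$ is a seminorm in $h$. It is nondecreasing in $n$.

**Lemma 9.** *For $h\in H$ and $N\ge1$,*
$$N\|T^N(I-T)h\|\le C\sum_{l\ge0}(2/3)^l\,\delta_{3\cdot2^lN}(h).$$

*Proof.* Let $v_n=T^n(I-T)h$ and $Y(N)=\max_{1\le n\le N}n\|v_n\|\le R\|h\|$. For $n\le N$ put $q=\lceil n/(24R)\rceil$ and
$$v=\frac1q\sum_{k<q}v_{n+k}=\frac{T^nh-T^{n+q}h}q .$$
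Then
$$\|v\|\le\delta_n(v)+\|T^nv\|\le\tfrac2q\delta_{3N}(h)+\|v_{2n}\|.$$
If $q=1$, then $v=v_n$. Otherwise, by (8),
$$\|v_n-v\|\le(q-1)\big\|T^{\lceil n/2\rceil}(I-T)v_{\lfloor n/2\rfloor}\big\|\le\frac{Y(N)}{4n}.$$
Thus $Y(N)\le48R\,\delta_{3N}(h)+\frac12Y(2N)+\frac14Y(N)$, that is,
$$Y(N)\le64R\,\delta_{3N}(h)+\tfrac23Y(2N).$$
Iterating proves the lemma. $\square$

**Lemma 10.** *For $0\le h\in H$ and $N,k\ge1$ there is a function $Z_{N,k}(h)\ge0$ such that*
$$T^nh\le\frac{Ck}N\sum_{m<8N}T^mh+Z_{N,k}(h)\qquad(3N\le n<7N)$$
*and $\|Z_{N,k}(h)\|\le5\cdot8^{-k}N\|T^N(I-T)h\|$.*

*Proof.* Put $L=\lfloor N/(128Rk)\rfloor$. If $L=0$, take $Z_{N,k}(h)=0$. Otherwise consider the Laurent polynomials given on $|z|=1$ by
$$a(z)=\frac{|1+z+\dots+z^{L-1}|^2}{L^2},\qquad q(z)=\sum_{r=k}^{2k-1}\binom{2k-1}r a^r(1-a)^{2k-1-r}=\sum_{|m|\le N}q_mz^m .$$
This is the usual maximally flat filter. Markov's inequality for the binomial law gives $0\le q\le2a$ on the circle. So $|q_m|\le2/L\le Ck/N$.

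The coefficients of $(1-a)/(1-z)$ have $\ell^1$-norm at most $L$. Every term in the complementary binomial sum $1-q$ contains $(1-a)^k$. Hence
$$z^N(1-q(z))=(1-z)^k\rho(z)$$
for a polynomial $\rho$ whose coefficients have $\ell^1$-norm at most $(8L)^k$. With $v=T^N(I-T)h$,
$$\varepsilon_n:=T^nh-\sum_mq_mT^{n+m}h=\rho(T)\,T^{n-2N}(I-T)^{k-1}v .$$
By (8), $\|T^N(I-T)^i\|\le(2Rk/N)^i$ for $i\le k$. Therefore $\|\varepsilon_{3N}\|\le8^{-k}N\|v\|$, and $\|\varepsilon_n-\varepsilon_{n+1}\|\le8^{-k}\|v\|$ for $n\ge3N$. Take
$$Z_{N,k}(h)=|\varepsilon_{3N}|+\sum_{3N\le n<7N}|\varepsilon_n-\varepsilon_{n+1}|.\qquad\square$$

**Theorem 11.** *Let $T$ be a positive contraction of $L^1$ and $L^\infty$ satisfying (8). For $f\in L\log L$, the sequence $T^nf$ converges a.e., and*
$$\Big\|\sup_n|T^nf|\Big\|_1\le C\Big(1+\int|f|\log(e+|f|)\Big). \tag{9}$$

*Proof.* For (9) we may assume that $f\ge0$ is bounded. Put $u_n=T^nf$ and $u^*=\sup u_n$. Let $f^\sharp$ be the Cesàro maximal function for $T$. Below, $N$ runs over the powers of $2$ and $i$ over the nonnegative integers. Define
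$$h_{N,i}=\min(u_N,2^{i+1})-\min(u_N,2^i),$$
$$\Gamma_{N,m,i}=T^m(u_N-2^i)_+-(u_{N+m}-2^i)_+\ge0,$$
$$G_1=\sum_N\frac1N\sum_{m<8N}\sum_i\Gamma_{N,m,i},\qquad G_2=\sum_{N,i}\sum_{k\ge1}4^k2^{-i}Z_{N,k}(h_{N,i})^2 .$$
We first show that, a.e.,
$$u^*\le4+C(f^\sharp+G_1+G_2). \tag{10}$$

Fix a point at which $2^{s+2}<u^*\le2^{s+3}$ with an integer $s\ge0$, and choose $t$ with $u_t>2^{s+2}$ there. If $t<4$, then $u^*\le8f^\sharp$. Otherwise write $t=N+n$ with $3N\le n<7N$.

We have $u_N\le2^s+\sum_{i\ge s}h_{N,i}$ and $\sum_{i\ge s}(i-s+1)h_{N,i}=\sum_{i\ge s}(u_N-2^i)_+$. Lemma 10, applied to $h_{N,i}$ with $k=i-s+1$, gives
$$2^{s+2}<2^s+\frac CN\sum_{m<8N}\sum_{i\ge s}T^m(u_N-2^i)_++\sum_{i\ge s}Z_{N,i-s+1}(h_{N,i}).$$
At the chosen point, $(u_{N+m}-2^i)_+=0$ for $i\ge s+3$. So the middle term is at most $C(f^\sharp+G_1)$. For $k=i-s+1$ and any $Z\ge0$ we have $Z\le2^{s-k}+4^k2^{-i}Z^2$. So the last term is at most $2^s+G_2$. This proves (10).

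The sequence $\varphi_i(n)=\int(u_n-2^i)_+$ is nonincreasing, and $\int\Gamma_{N,m,i}\le\varphi_i(N)-\varphi_i(16N)$ for $m<8N$. Summing over $N$ and $i$ gives
$$\int G_1\le C\sum_i\varphi_i(0)\le C\int f\log(e+f).$$

To estimate $G_2$, put
$$\Psi_\lambda(x)=\min_{y\in\mathbb R}\big(\tfrac12y^2+\lambda|x-y|\big),\qquad\psi_\lambda(n)=\int\Psi_\lambda(u_n).$$
For $x\ge0$ the minimum is attained at $y=\min(x,\lambda)$. Thus $h=\min(u_N,\lambda)$ satisfies
$$\psi_\lambda(N)=\tfrac12\|h\|^2+\lambda\|u_N-h\|_1,\qquad\psi_\lambda(N+n)\le\tfrac12\|T^nh\|^2+\lambda\|u_N-h\|_1 .$$
The same argument works from any starting time, so $\psi_\lambda$ is nonincreasing. Also $\delta_n(h)^2\le2(\psi_\lambda(N)-\psi_\lambda(N+n))$. Hence
$$\sum_N\delta_{3\cdot2^lN}\big(\min(u_N,\lambda)\big)^2\le2(l+2)\,\psi_\lambda(0).$$
Use this for $\lambda=2^i$ and $\lambda=2^{i+1}$. Lemmas 9 and 10 and the Cauchy–Schwarz inequality give
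$$\int G_2\le C\sum_i2^{-i}\psi_{2^i}(0)\le C\sum_i\int\min(f,2^{-i}f^2)\le C\int f\log(e+f).$$
Together with (10) and the ergodic theorem, this proves (9).

By (8), $\sum_n\|T^n(I-T)^2\|<\infty$. So $T^nh$ converges a.e. for $h\in\ker(I-T)+(I-T)^2H$. This space is dense in $H$ by the mean ergodic theorem. For $f\in L\log L$ and any $\Lambda>1$, it therefore contains an $h$ with
$$\int\Lambda|f-h|\log(e+\Lambda|f-h|)\le1 .$$
By (9), $\|\sup_n|T^n(f-h)|\|_1\le2C/\Lambda$. Letting $\Lambda\to\infty$ proves convergence a.e. $\square$

**12. Proof of Theorem 0(c) and (d).** Let $T\in\mathcal T$ and $v_n=T^n(I-T)x$. Lemma 1 gives $\|v_n\|^2\le C\|DT^nx\|\|Dv_n\|$. Summing over $N\le n<2N$ and using Lemma 1 again, we get
$$N\|v_{2N}\|^2\le C\|x\|\|v_N\|.$$
By induction, $N\|v_N\|\le C\|x\|$ when $N$ is a power of $2$. Since $\|v_n\|$ is nonincreasing, $T$ satisfies (8), as is also known from the work on periodic products cited above.

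For an order of period $g$, apply Theorem 11 to each sequence $(f_{r+ng})_n$, $0\le r<g$. By Jensen's inequality, $f_r\in L\log L$. The limit is $E_\infty f$, because (a) and approximation by bounded functions give $f_n\to E_\infty f$ in $L^1$. This proves (c).

For (d), let $\mathbb E$ denote expectation over the order. The vectors $\zeta_n=(E_{i_n}-S)f_{n-1}$ are martingale differences, and
$$f_n-S^nf=\sum_{m=1}^nS^{n-m}\zeta_m .$$
Since $|\langle\zeta_n,y\rangle|\le(K+1)\|Df_{n-1}\|\|Dy\|$, we can write $\zeta_n=D\eta_n$ with $\|\eta_n\|\le(K+1)\|Df_{n-1}\|$. The spectral theorem gives $\sum_{k\ge0}\|S^kD\eta\|^2\le\|\eta\|^2$. Also $\mathbb E\|Df_{n-1}\|^2=\mathbb E(\|f_{n-1}\|^2-\|f_n\|^2)$. By orthogonality of martingale differences,
$$\mathbb E\sum_n\|f_n-S^nf\|^2\le(K+1)^2\|f\|^2 .$$
Thus $f_n-S^nf\to0$ a.e. for almost every order. Finally, $S^nf\to E_\infty f$ a.e. by Theorem 11, since $0\le S\le I$. $\square$

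**References**

[1] M. Akcoglu, J. King, *An example of pointwise non-convergence of iterated conditional expectation operators*, Israel J. Math. **94** (1996), 179–188.

[2] I. Amemiya, T. Ando, *Convergence of random products of contractions in Hilbert space*, Acta Sci. Math. (Szeged) **26** (1965), 239–244.

[3] D. L. Burkholder, Y. S. Chow, *Iterates of conditional expectation operators*, Proc. Amer. Math. Soc. **12** (1961), 490–495.

[4] G. Cohen, *Iterates of a product of conditional expectation operators*, J. Funct. Anal. **242** (2007), 658–668.

[5] G. Cohen, C. Cuny, M. Lin, *Almost everywhere convergence of powers of some positive $L_p$ contractions*, J. Math. Anal. Appl. **420** (2014), 1129–1153.

[6] B. Delyon, F. Delyon, *Generalization of von Neumann's spectral sets and integral representation of operators*, Bull. Soc. Math. France **127** (1999), 25–41.

[7] I. C. Gohberg, M. G. Krein, *Theory and Applications of Volterra Operators in Hilbert Space*, Amer. Math. Soc., 1970.

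[8] A. Komisarski, *Compositions of conditional expectations, Amemiya–Andô conjecture and paradoxes of thermodynamics*, J. Funct. Anal. **273** (2017), 1195–1204.

[9] E. Kopecká, V. Müller, *A product of three projections*, Studia Math. **223** (2014), 175–186.

[10] U. Krengel, *Ergodic Theorems*, de Gruyter, 1985.

[11] C. Le Merdy, Q. Xu, *Maximal theorems and square functions for analytic operators on $L^p$-spaces*, J. London Math. Soc. **86** (2012), 343–365.

[12] Í. D. L. Melo, J. X. da Cruz Neto, J. M. Machado de Brito, *Strong convergence of alternating projections*, J. Optim. Theory Appl. **194** (2022), 306–324.

[13] N. G. Meyers, *An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations*, Ann. Scuola Norm. Sup. Pisa **17** (1963), 189–206.

[14] D. Ornstein, *On the pointwise behavior of iterates of a self-adjoint operator*, J. Math. Mech. **18** (1968), 473–477.

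[15] A. Paszkiewicz, *The Amemiya-Ando conjecture falls*, arXiv:1203.3354.

[16] G.-C. Rota, *An "Alternierende Verfahren" for general positive operators*, Bull. Amer. Math. Soc. **68** (1962), 95–102.

[17] M. Sakai, *Strong convergence of infinite products of orthogonal projections in Hilbert space*, Appl. Anal. **59** (1995), 109–120.

[18] E. M. Stein, *On the maximal ergodic theorem*, Proc. Nat. Acad. Sci. U.S.A. **47** (1961), 1894–1897.

[19] K.-O. Widman, *Hölder continuity of solutions of elliptic systems*, Manuscripta Math. **5** (1971), 299–308.
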